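\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Br}{\mathit{Br}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pH}{\mathcal{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title{Invertible Complexes and Twisting in the Hecke Category}
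\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathsf{H}$ be the homotopy category of Soergel bimodules for a finite Coxeter group $W$.
The Rouquier complexes of braids are invertible in $\mathsf{H}$, and one expects that, up to shifts, nothing else is.
We prove this for the Weyl groups of rank three, including $S_4$.
For every $W$, we show that each invertible complex has a well-defined underlying braid, that the shifted Rouquier complexes form a self-normalizing subgroup of the Picard group, and that the only central invertible complexes come from full twists.
For $S_n$, we show that an invertible complex can begin to differ from its braid only at a partition with distinct parts.
The new tool is the growth of free resolutions over the $W$-invariant quadric.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $(W,S)$ be a finite Coxeter system, $V$ its real reflection representation of dimension $|S|$, and $R$ the ring of polynomial functions on $V$, with linear forms in degree $2$.
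Let $\sS$ be the category of Soergel bimodules over $R$.
Up to the grading shift $(1)$, its indecomposable objects $B_x$ are indexed by the elements $x\in W$.
The \emph{Hecke category} is the bounded homotopy category $\sH=K^b(\sS)$.
We write its tensor product by juxtaposition, and write $\Pic(\sH)$ for the group of isomorphism classes of its invertible objects.

Let $\Br_W$ be the braid group of $W$, with generators $\sigma_s$.
Rouquier \cite{rouquier} attached an invertible complex $T_\beta$ to each $\beta\in\Br_W$, starting from
\[
T_s=[B_s\to R(1)],\qquad T_s^{-1}=[R(-1)\to B_s],
\]
where $B_s$ sits in cohomological degree $0$.
Khovanov--Rozansky homology is computed from these complexes.
They define a homomorphism
\[
\rho:\Br_W\times\bZ^2\to\Pic(\sH),\qquad \rho(\beta,a,b)=T_\beta(a)[b].
\]
This paper concerns the following natural expectation, for which we claim no originality.

\begin{conj}\label{conj:main}
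The map $\rho$ is an isomorphism.
\end{conj}

The faithfulness of $\beta\mapsto T_\beta$ is due to Khovanov--Seidel in type $A$ \cite{ks}, Brav--Thomas in types $ADE$ \cite{bt}, and Jensen in general \cite{jensen}.
So the issue is surjectivity: whether $\sH$, as a monoidal category, has any twists besides braids.

\subsection{}

Our motivation is the role of the full twist $\pi=\sigma_{w_0}^2$.
In \cite{trinh}, Trinh relates Kawanaka's count of the unipotent elements in a Borel coset to the effect of $\beta\mapsto\beta\pi$ on link homology.
Behind this lies the theorem of Gorsky--Hogancamp--Mellit--Nagakane that $T_\pi$ acts as a Serre functor \cite{ghmn}, since generalized by Ho--Li \cite{hl} and Sandvik \cite{sandvik}.
In the dictionary of Gorsky--Negu\c{t}--Rasmussen \cite{gnr}, the same complex corresponds to the line bundle $\mathcal{O}(1)$ on the Hilbert scheme of points in the plane, which generates the Picard group of that scheme.
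One would like to know whether other objects of $\sH$ could play such a role.

We do not prove Conjecture \ref{conj:main} in full.
Our first result settles it for the Weyl groups of rank three.

\begin{thm}\label{thm:rank3}
Conjecture \ref{conj:main} holds if $W$ has rank at most $3$ and is not of type $H_3$.
In particular, it holds in types $A_3$ and $B_3$.
\end{thm}

The next results hold for every $W$.
Let $\cN\subseteq W$ be the set of elements with more than one reduced word.
Let $\Pic(\cN)\subseteq\Pic(\sH)$ be the set of objects whose minimal complex consists of one copy of $R$ in degree $0$, together with shifts of bimodules $B_x$ with $x\in\cN$.
It is a normal subgroup.

\begin{thm}\label{thm:split}
The map $\rho$ is injective, and
\[
\Pic(\sH)=\Pic(\cN)\rtimes\rho(\Br_W\times\bZ^2).
\]
\end{thm}

Thus every invertible complex has an underlying braid, and Conjecture \ref{conj:main} says that $\Pic(\cN)$ is trivial.

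\begin{thm}\label{thm:normal}
Let $E\in\Pic(\sH)$.
If $ET_sE^{-1}$ lies in the image of $\rho$ for all $s\in S$, then so does $E$.
\end{thm}

\begin{cor}\label{cor:center}
Suppose that $W$ is irreducible.
Let $E\in\Pic(\sH)$ be central, in the sense that there are isomorphisms $EX\simeq XE$ natural in $X\in\sH$ and compatible with the grading shift.
Then $E$ is a shift of a power of $T_\pi$.
\end{cor}

So the twist studied in \cite{ghmn,trinh} is essentially the only central one.
This holds even when $W$ has two classes of reflections.

For $W=S_n$, we index the two-sided cells $J_\lambda$ by partitions of $n$, so that $J_{(n)}=\{e\}$ and $J_{(1^n)}=\{w_0\}$.

\begin{thm}\label{thm:strict}
Let $W=S_n$ and $E\in\Pic(\cN)$.
Among the partitions $\lambda\neq(n)$ such that some $B_x$ with $x\in J_\lambda$ occurs in the minimal complex of $E$, those maximal in the dominance order have distinct parts.
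\end{thm}

For instance, when $n=5$, an element of $\Pic(\cN)$ is trivial as soon as it has no terms from $J_{(3,2)}$.

\subsection{}

The proofs descend through the two-sided cells of $W$.
In Section \ref{sec:red}, we show that an element of $\Pic(\cN)$ has no terms in a given cell if it has none in the cells between that one and $\{e\}$, and acts on the cell by a permutation up to shifts.

In Section \ref{sec:sub}, we prove Theorems \ref{thm:split} and \ref{thm:normal}.
The quotient of $\sH$ by $\cN$ is governed by zigzag algebras, whose autoequivalences have been studied at length \cite{rz,iu,bdl,hw}.
The method of shrinking a complex by twisting comes from that literature, and in simply-laced types, Theorem \ref{thm:split} is close to its results.
However, those results give no information about the cells inside $\cN$, which act by zero on zigzag algebras.

Section \ref{sec:quadric} contains the idea that lets us enter these cells without a commutation hypothesis.
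Let $f\in R^W$ be a positive-definite quadratic form.
Every invertible complex commutes with the truncations of the minimal free resolution of $\bR$ over $R/(f)$.
These truncations grow without bound, yet for many cells, they stay bounded once we multiply on both sides by objects of the cell.
Comparing the two growth rates forces the action to be a permutation.
We apply this in rank three in Section \ref{sec:ex}, and to symmetric groups in Section \ref{sec:sym}.

\section{Reductions}\label{sec:red}

\subsection{}\label{subsec:facts}

We write $\Hom^\bullet$ for the sum of the Hom-spaces over all grading shifts, and $T_w$ for the Rouquier complex of the positive lift $\sigma_w$ of $w\in W$.
We use the following facts from \cite{soergel07,ew}.
\begin{enumerate}
\item
The Grothendieck ring of $\sH$ is the Hecke algebra over $\bZ[v^{\pm1}]$, where $v=[R(1)]$.
The classes $[T_x]$ form the standard basis, and the classes $[B_x]$ the Kazhdan--Lusztig basis.
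\item
If $k\leq0$, then $\Hom(B_x,B_y(k))=0$, except that $\End(B_x)=\bR$.
\item
The object $B_x$ is biadjoint to $B_{x^{-1}}$, and is fixed by a contravariant duality of $\sS$ that inverts $(1)$.
\item
If $sx<x$, then $B_sB_x\simeq B_x(1)\oplus B_x(-1)$ and $T_s^{\pm1}B_x\simeq B_x(\mp1)$.
If $sx>x$, then $B_sB_x$ is a sum of unshifted objects $B_y$ with $sy<y$.
\end{enumerate}
By a \emph{cell} we mean a two-sided Kazhdan--Lusztig cell.
We order cells so that $\{e\}$ is the highest.
The next facts are from \cite[Ch.\ 13--15, 18]{lusztig}; by \cite{ew}, they hold for all finite $W$.
\begin{enumerate}
\setcounter{enumi}{4}
\item
Each cell $J$ has an invariant $\ba(J)$ such that if $z\in J$ and $B_z(k)$ is a summand of $B_xB_y$, then $|k|\leq\ba(J)$.
It strictly increases down the order.
On the cell of the longest element $w_I$ of a parabolic subgroup $W_I$, it equals $\ell(w_I)$.
\item
For $x,y,z\in J$, the multiplicity of $B_z(-\ba(J))$ in $B_xB_y$ is the coefficient of $t_z$ in the product $t_xt_y$ of Lusztig's asymptotic ring.
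For any $x,y\in J$, the element $t_y$ occurs in $t_{z'}t_xt_z$ for some $z,z'\in J$.
If $x,y$ lie in the same right cell, then $t_y$ occurs in some $t_xt_z$.
Each left cell in $J$ meets each right cell in $J$.
\end{enumerate}
Let $W_1,\dots,W_r$ be the irreducible factors of $W$.
By \cite[\S3]{lusztig83}, the non-identity elements of $W_i$ with a unique reduced word form a cell $J_i$, called \emph{subregular}.
Its right cells, \emph{resp.}\ left cells, are distinguished by the first, \emph{resp.}\ last, letter of this word.
We have $\ba(J_i)=1$, and $\cN$ is the union of the cells with $\ba\geq2$.

An \emph{ideal} is a downward-closed union of cells $\cI\subseteq W\setminus\{e\}$.
Let $\sS/\cI$ be the quotient of $\sS$ by the maps that factor through sums of shifts of the $B_x$ with $x\in\cI$, and let $\sH/\cI=K^b(\sS/\cI)$.
Let $\Pic(\cI)$ be the kernel of $\Pic(\sH)\to\Pic(\sH/\cI)$.

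Every object $X$ of $\sH/\cI$ is represented by a \emph{minimal} complex, unique up to isomorphism: one in which each nonzero component $B_x(k)\to B_y(k')$ of the differential has $k<k'$.
The \emph{size} $|X|$ is the total number of indecomposable summands in the terms of this complex.
It is subadditive in triangles.
Passing from $\sH$ to $\sH/\cI$ deletes the summands indexed by $\cI$ from a minimal complex, so our two definitions of $\Pic(\cN)$ agree.

\subsection{}

Let $L$ be a left cell.
If $E$ is invertible, then the determinant of $[E]$ on the left cell module of $L$ is a unit of $\bZ[v^{\pm1}]$.
We write it as $\pm v^{\deg_L(E)}$.
For $s\in S$, let $d_s(L)$ be the number of $x\in L$ with $sx<x$.
By (4), the character $\chi_L$ of the cell module at $v=1$ satisfies
\begin{equation}\label{eq:char}
\chi_L(s)=2d_s(L)-|L|.
\end{equation}
Let $S'\subseteq S$ be a set of representatives for the conjugacy classes of reflections.

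\begin{lem}\label{lem:deg}
For each $E\in\Pic(\sH)$, there are real numbers $c$ and $(n_s)_{s\in S'}$ such that
\[
\deg_L(E)=c|L|+\sum_{s\in S'}n_sd_s(L)\qquad\text{for all left cells $L$}.
\]
\end{lem}

\begin{proof}
Since $E$ is invertible, left and right multiplication both give isomorphisms $R\to\End^\bullet(E)$.
So there is some $g\in\mathrm{GL}(V)$ such that right multiplication by any $p\in R$ is homotopic to left multiplication by $g(p)$.

Write $[E]=\sum_xc_x(v)[T_x]$.
Let $R_x$ be the standard bimodule, on which right multiplication by $p$ equals left multiplication by $x(p)$.
The $x$th subquotient of the support filtration is an additive functor $\Gamma^x$ from $\sS$ to sums of shifts of $R_x$, and up to a monomial, $c_x$ is the alternating sum of the graded ranks of the terms of $\Gamma^xE$ \cite{soergel07}.
As a left $R$-module, the cohomology of $\Gamma^xE$ is killed by $x(p)-g(p)$ for all $p$.
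So its support has codimension at least $\rk(x-g)$.
Comparing Hilbert series, we see that $c_x$ vanishes at $v=1$ to order at least $\rk(x-g)$.

As $[E]$ is a unit, some $c_x(1)$ is nonzero, so $g\in W$.
Both $g$ and $\deg_L$ are homomorphisms in $E$, so after replacing $E$ with a power, we may assume $g=1$.
Then $[E]=\pm1$ at $v=1$, and $c_x'(1)=0$ unless $x$ is $e$ or a reflection.
The logarithmic derivative of the determinant at $v=1$ is therefore
\[
\deg_L(E)=\pm\Big(c_e'(1)|L|+\sum_{\text{reflections }t}c_t'(1)\chi_L(t)\Big),
\]
with a sign independent of $L$.
Now use \eqref{eq:char}.
\end{proof}

\begin{lem}\label{lem:degzero}
If $E\in\Pic(\cN)$, then $\deg_L(E)=0$ for all $L$.
\end{lem}

\begin{proof}
The claim holds for $L=\{e\}$, so $c=0$.
It also holds for $L\subseteq J_i$, and in this case $d_s(L)=0$ for $s\notin W_i$.
If $W_i$ has one class of reflections, then we deduce that the corresponding $n_s$ vanishes.
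Otherwise, its Coxeter graph is a tree with a single multiple bond, whose label $m\geq4$ is even and whose endpoints $s,t$ represent the two classes.
A unique reduced word that begins and ends in $\{s,t\}$ uses no other letters.
So the left cells of $s$ and $t$ have $(d_s,d_t)=(\frac m2,\frac m2-1)$ and $(\frac m2-1,\frac m2)$.
These vectors are independent, so $n_s=n_t=0$.
\end{proof}

\subsection{}\label{subsec:layer}

A \emph{layer} is a pair $(\cI,J)$ of an ideal $\cI$ and a maximal cell $J\subseteq\cI$.
Given a layer, we set $\cI'=\cI\setminus J$, and let $\sD\subseteq\sH/\cI'$ be the full subcategory of complexes with terms indexed by $J$.
It is stable under multiplication by $\sH$ on both sides.
We say that $E\in\Pic(\sH)$ is \emph{monomial on $J$} if $EB_x$ has size $1$ in $\sD$ for all $x\in J$.
This condition does not depend on $\cI$.

\begin{lem}\label{lem:shift}
If $E$ is monomial on $J$, then there are integers $a,b$ and a permutation $\tau$ of $J$ such that $EB_x\simeq B_{\tau x}(a)[b]$ in $\sD$ for all $x\in J$.
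\end{lem}

\begin{proof}
As $E$ acts by an equivalence, $EB_x\simeq B_{\tau x}(a_x)[b_x]$ for some permutation $\tau$.
Suppose that $\Hom^\bullet(B_x,B_y)\neq0$ in $\sD$.
Then $b_x=b_y$.
The lowest degree $m(x,y)$ of this space is symmetric in $x,y$ by duality, whereas $m(x,y)-m(\tau x,\tau y)=a_x-a_y$ is antisymmetric.
So $a_x=a_y$ as well.

Any two elements of $J$ are joined by a chain of pairs $x,y\in J$ such that $B_y$ is a summand of $B_sB_x$ or of $B_xB_s$.
In the first case, $sy<y$, so the nonzero space $\Hom^\bullet(B_sB_x,B_y)\simeq\Hom^\bullet(B_x,B_sB_y)$ is a sum of two shifts of $\Hom^\bullet(B_x,B_y)$.
The second case is similar.
Hence $(a_x,b_x)$ is constant.
\end{proof}

\begin{lem}\label{lem:dich}
Suppose that $E\in\Pic(\cI)$ is monomial on $J$, with shifts $a,b$.
If $a=0$ or $a+b=0$, then $E\in\Pic(\cI')$.
\end{lem}

\begin{proof}
Inverting $E$ if necessary, we may assume $b\geq0$.
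Take a minimal complex for $E$ in $\sH/\cI'$, and suppose that it is not $R$.
It is indecomposable, because $\End(E)=\bR$.
It consists of $R$ in degree $0$, along with summands indexed by $J$.

For $z\in J$, the space $\Hom^\bullet(B_z,E[i])\simeq\Hom^\bullet(R,EB_{z^{-1}}[i])$ vanishes unless $i=-b$.
If the differential kills a summand $B_z(k)$ of $E^i$, then the inclusion of this summand is a chain map, which is not null-homotopic by minimality.
So this can only happen for $i=-b$.
In particular, $E^i=0$ for $i>0$.
By indecomposability, the lowest nonzero term of $E$ lies in negative degree.
The projection onto any summand of that term is a chain map that is not null-homotopic, so by the other adjunction, that degree is $-b$.
Thus $b>0$.

No summand of $E^{-b}$ is killed by the differential, as it would split off from $E$.
So no summand indexed by $J$ is killed.
It follows that $E^0=R$, and by descending induction, that each summand $B_z(k)$ of $E^i$ has $k\leq i$.
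Pick a summand $B_z(k)$ of $E^{-b}$.
The projection $E\to B_z(k)[b]$ is adjoint to a nonzero map $B_y(a)\to R(k)$, where $y=\tau(z^{-1})\neq e$.
By (2), we get $a<k\leq-b<0$.
So neither $a$ nor $a+b$ vanishes.
\end{proof}

For $E\in\Pic(\cN)$, let $\cI\subseteq\cN$ be the smallest ideal such that $E\in\Pic(\cI)$.
We call the maximal cells of $\cI$ the \emph{leading cells} of $E$.
Thus $E\simeq R$ if and only if $E$ has no leading cells.

\begin{prop}\label{prop:descent}
An element of $\Pic(\cN)$ is not monomial on any of its leading cells.
\end{prop}

\begin{proof}
Suppose that $E$ is monomial on a leading cell $J$, with shifts $a,b$.
Computing the determinant of $[E]$ on the Grothendieck group of $\sD$ gives $a|J|=\sum_{L\subseteq J}\deg_L(E)$.
So $a=0$ by Lemma \ref{lem:degzero}.
Now Lemma \ref{lem:dich} contradicts the minimality of $\cI$.
\end{proof}

\section{Perverse Amplitude}\label{sec:sub}

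\subsection{}

Fix a layer $(\cI,J)$.
We give $B_x(k)[j]$ the \emph{perverse degree} $-j-k$, and set $\tw{1}=(1)[-1]$.
Let $\sD^{\leq m}$, \emph{resp.}\ $\sD^{\geq m}$, consist of the objects whose minimal complexes only have summands of perverse degree $\leq m$, \emph{resp.}\ $\geq m$.
By (2), this is a bounded $t$-structure; compare \cite[\S6]{ew}.
We write $\pH^m$ for its cohomology functors.
The simple objects of its heart are the $B_x\tw{k}$, and up to the shift $[m]$, the composition factors of $\pH^m(X)$ are the summands of perverse degree $m$ in the minimal complex of $X$.
We suppress $\tw{k}$ when we name simple objects.

Let $G=\bigoplus_{x\in J}B_x$.
For $E\in\Pic(\sH)$, let $m_-\leq m_+$ be the extreme degrees in which $\pH^\ast(EG)\neq0$.
If they are equal, then a shift of $E$ acts on $\sD$ by a $t$-exact equivalence.
Such an equivalence permutes the simple objects, so $E$ is monomial on $J$.

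\begin{lem}\label{lem:sep}
Suppose that $m_-<m_+$.
Let $B_x$ be a simple quotient of $\pH^{m_+}(EG)$, and let $B_y$ be a simple subobject of $\pH^{m_-}(EG)$.
Then:
\begin{enumerate}
\item[(a)] $x$ and $y$ lie in different right cells.
\item[(b)] $EB_{z'}\not\simeq B_{z'}E$ for some $z'\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
If (a) fails, choose $z$ so that $t_y$ occurs in $t_xt_z$, and set $F(X)=XB_z$ and $d=\ba(J)$.
If (b) fails, choose $z,z'$ so that $t_y$ occurs in $t_{z'}t_xt_z$, and set $F(X)=B_{z'}XB_z$ and $d=2\ba(J)$.
In either case, $F(EG)\simeq EF(G)$, the functor $F$ sends $\sD^{\leq0}$ into $\sD^{\leq d}$, and $B_y$ is a summand of $\pH^dF(B_x)$.

The functor $\pH^dF$ is right exact on the heart.
So $B_y$ is a quotient of the top cohomology $\pH^{m_++d}(F(EG))$.
Since it also embeds into the bottom cohomology of $EG$, we obtain a nonzero map
\[
EF(G)\to EG\tw{k}[m_--m_+-d]
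\]
for some $k$.
Canceling $E$ gives a nonzero map from an object of $\sD^{\leq d}$ to an object of $\sD^{\geq d+1}$, which is impossible.
\end{proof}

\subsection{}

In this subsection, we use the layer $(\cN\cup J_i,J_i)$, and all simple reflections belong to $W_i$.
We say that $B_x$ has \emph{type} $s$ if the reduced word for $x$ begins with $s$.
By (4), the object $T_s^{\pm1}B_x$ is simple of perverse degree $\pm1$ if $B_x$ has type $s$, and lies in the heart otherwise.
Hence $T_s^{-1}$ preserves each $\sD^{\leq m}$.
Moreover,
\begin{equation}\label{eq:top}
\text{if $X,T_sX\in\sD^{\leq m}$, then $\pH^m(X)$ has no simple quotient of type $s$.}
\end{equation}
Indeed, applying $T_s$ to a map $X\to B_x\tw{k}[-m]$ with $B_x$ of type $s$ gives a map from $\sD^{\leq m}$ to $\sD^{\geq m+1}$.

By \cite[Thm.\ 6.9]{ew} and duality, all summands in the minimal complex of $T_w^{-1}$ have perverse degree $0$.
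Since $\ba(J_i)=1$, we deduce that for all $w\in W_i$,
\begin{equation}\label{eq:bottom}
T_w^{-1}G\in\sD^{\geq-1}.
\end{equation}
If $w\in W_I$, then the composition factors of $\pH^{-1}(T_w^{-1}G)$ come from products $B_zG$ with $z\in W_I\setminus\{e\}$, so their types lie in $I$.

\begin{lem}\label{lem:reduce}
For any $E\in\Pic(\sH)$, there is some $\beta\in\Br_{W_i}$ such that $T_\beta^{-1}E$ is monomial on $J_i$.
\end{lem}

\begin{proof}
Let $X=EG$, and suppose that $m_-<m_+$.
Let $s$ be the type of a simple quotient of $\pH^{m_+}(X)$.
We claim that $T_s^{-1}X$ still lies in $\sD^{\geq m_-}$.
For $j<m_-$, the space
\[
\Hom(B_y\tw{k}[-j],T_s^{-1}X)\simeq\Hom(T_sB_y\tw{k}[-j],X)
\]
vanishes for degree reasons unless $j=m_--1$ and $B_y$ has type $s$.
In that case, a nonzero element would embed $B_y$ into $\pH^{m_-}(X)$, contrary to Lemma \ref{lem:sep}(a).
This proves the claim.

Replace $E$ with $T_s^{-1}E$ and repeat.
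The interval $[m_-,m_+]$ never grows.
Suppose that $m_+$ is unchanged after steps $s_1,\dots,s_j$, and that $w=s_1\cdots s_j$ is a reduced word, so that we have reached $T_w^{-1}X$.
If $ws<w$, then $T_sT_w^{-1}X=T_{ws}^{-1}X$ lies in $\sD^{\leq m_+}$, so by \eqref{eq:top}, the next step is not $s$.
Thus the word stays reduced.
After finitely many steps, either $m_-=m_+$ or $m_+$ drops.
Now use induction on $m_+-m_-$.
\end{proof}

Let $\Delta_i\in\Br_{W_i}$ be the positive lift of the longest element of $W_i$.

\begin{lem}\label{lem:half}
The complex $T_{\Delta_i}^{-1}$ is monomial on $J_i$, with $a+b=1$.
\end{lem}

\begin{proof}
We have $T_{\Delta_i}^{-1}G\in\sD^{\leq0}$.
By \eqref{eq:top}, its $\pH^0$ has no simple quotients, hence vanishes.
By \eqref{eq:bottom}, we get $m_-=m_+=-1$.
\end{proof}

The next lemma is due to Brav--Thomas and Jensen \cite{bt,jensen}.
We include a short proof of the form we need.

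\begin{lem}\label{lem:faithful}
The map $\Br_{W_i}\to\Pic(\sH/\cN)$ is injective.
\end{lem}

\begin{proof}
We claim that if $\beta$ is a positive braid and $T_sT_\beta^{-1}G\in\sD^{\leq0}$, then $\sigma_s$ is a right divisor of $\beta$.
Granting this, two positive braids with the same image are equal, because we can cancel their last letters one at a time.
Since every braid is a quotient of positive braids, the lemma follows.

We prove the claim by induction on the length of $\beta$.
Let $X=T_\beta^{-1}G$.
As $T_sG\notin\sD^{\leq0}$, we can write $\beta=\gamma\sigma_t$ with $\gamma$ positive, and we may assume $t\neq s$.
By \eqref{eq:top}, $\pH^0(X)$ has no simple quotient of type $s$ or $t$.
Let $u$ be the longest element of $\langle s,t\rangle$.
By \eqref{eq:bottom} and the sentence after it,
\[
\Hom(T_uX,G\tw{k}[-j])\simeq\Hom(X,T_u^{-1}G\tw{k}[-j])=0\qquad\text{for all $j\geq1$ and $k$}.
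\]
So $T_uX\in\sD^{\leq0}$, and hence $T_{u'}X\in\sD^{\leq0}$ for all $u'\in\langle s,t\rangle$.
Taking $u'=st,tst,\dots$ in turn, and applying the inductive hypothesis each time, we find that $\sigma_u$ is a right divisor of $\beta$.
Hence so is $\sigma_s$.
\end{proof}

\subsection{}

We can now prove the results that hold for all $W$.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $\cI_0=W\setminus\{e\}$.
Since multiplication by a simple root factors through the corresponding $B_s$, the category $\sH/\cI_0$ is that of finite-dimensional bigraded vector spaces.
Its invertible objects are the shifts of $R$.
The complex $T_s$ acts by $\tw{1}$ on this category, and also on the layer of $J_j$ whenever $s\notin W_j$.

Let $E\in\Pic(\sH)$.
We modify it by elements of the image of $\rho$.
By Lemma \ref{lem:reduce}, we can make it monomial on every $J_i$.
After a shift, it lies in $\Pic(\cI_0)$.
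Multiplying by powers of the complexes $T_{\Delta_i}\tw{-\ell(\Delta_i)}\in\Pic(\cI_0)$, we can arrange by Lemma \ref{lem:half} that $a+b=0$ on every $J_i$.
Applying Lemma \ref{lem:dich} to $J_1,\dots,J_r$ in turn gives $E\in\Pic(\cN)$.

Next, suppose that $T_\beta(a)[b]\in\Pic(\cN)$.
Then $T_\beta$ is a shift of $R$ in $\sH/\cN$, so by Lemma \ref{lem:faithful}, every commutator of $\beta$ with a generator is trivial.
Being central, $\beta$ has the form $\prod_i\Delta_i^{k_i}$ \cite{bs}.
The image of $T_\beta$ in $\sH/\cI_0$ has perverse degree $0$, whereas $T_\beta$ raises perverse degrees by $k_i$ on the layer of $J_i$.
So every $k_i$ is zero, and then $a=b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
By Theorem \ref{thm:split}, we may assume $E\in\Pic(\cN)$.
Then the commutator of $E$ and $T_s$ lies both in $\Pic(\cN)$ and in the image of $\rho$, so it is trivial.
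The space $\Hom(R\tw{1},T_s)$ is one-dimensional, and the cone of any nonzero element is $B_s$.
Hence $EB_sE^{-1}\simeq B_s$.
By induction on length and the Krull--Schmidt property, $EB_zE^{-1}\simeq B_z$ for all $z\in W$.
By Lemma \ref{lem:sep}(b), $E$ is monomial on every cell.
By Proposition \ref{prop:descent}, it is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:center}]
By Theorems \ref{thm:split} and \ref{thm:normal}, $E$ is a shift of $T_\beta$ for some central braid $\beta$.
Naturality with respect to the maps $R\to R(k)$ shows that the left and right actions of $R$ on $E$ are homotopic.
On the cohomology of $T_\beta$, these actions differ by the image of $\beta$ in $W$.
So $\beta$ is pure as well as central, hence a power of $\pi$ \cite{bs}.
\end{proof}

\section{Resolutions over a Quadric}\label{sec:quadric}

\subsection{}

Fix a positive-definite quadratic form $f\in R^W$, and let $C=R/(f)$.
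Since $f$ acts in the same way on both sides of every Soergel bimodule, we can reduce the Hom-spaces of $\sS$ or $\sS/\cI'$ modulo $f$ and still have a monoidal category.
This does not change minimal complexes or sizes.
In this section, all complexes are taken over these reductions.
We regard bounded complexes of graded free $C$-modules as complexes of shifts of the unit object.

Let $K$ be the minimal graded free resolution of $\bR$ over $C$.
For $n\geq1$, let $K_n$ be its subcomplex in degrees $-n,\dots,0$.
As $C$ is a singular hypersurface ring, the terms of $K$ are nonzero and have bounded rank \cite{tate}.
In particular, $|K_n|\to\infty$.

\begin{lem}\label{lem:commute}
For all $E\in\Pic(\sH)$ and $n\geq1$, we have $EK_n\simeq K_nE$.
\end{lem}

\begin{proof}
It suffices to work over $\sS$ modulo $f$, where the graded endomorphism ring of the unit is $C$.
Conjugation by $E$ is a triangulated equivalence that fixes each shift of the unit.
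So $Y=EK_nE^{-1}$ is represented by a minimal complex of free $C$-modules in degrees $-n,\dots,0$.
Its cohomology $\Hom^\bullet(C,Y[i])$ has the same graded dimension as that of $K_n$.
Thus $Y$ has cohomology $\bR$ in degree $0$, and none in degrees strictly between $-n$ and $0$.
By the uniqueness of minimal resolutions, $Y\simeq K_n\oplus P[n]$ for some free module $P$.
Conjugating back, we see that $P[n]$ is a summand of $K_n$.
Since $K$ is a minimal resolution, $P=0$.
\end{proof}

\subsection{}

Fix a layer $(\cI,J)$.
We say that a pair $(Y,X)$ of objects of $\sD$ is \emph{bounded} if $|YK_nX|$ is a bounded function of $n$.
In each variable, boundedness is preserved by shifts, cones, and summands.
It is also preserved when we multiply $Y$ on the left, or $X$ on the right, by a fixed object of $\sH$.
We say that $J$ is \emph{tame} if all pairs are bounded.
This does not depend on $\cI$.

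\begin{prop}\label{prop:tame}
If $J$ is tame, then every $E\in\Pic(\cI)$ is monomial on $J$.
Consequently, a tame cell is never a leading cell of an element of $\Pic(\cN)$.
\end{prop}

\begin{proof}
Let $x\in J$.
The differential of $K_n$ has entries of positive degree, so the product of $K_n$ with a minimal complex is minimal.
Hence
\[
|K_nEB_x|=|K_n|\cdot|EB_x|.
\]
On the other hand, in $\sH/\cI'$, the object $E$ is an iterated extension of one copy of $R$ and finitely many objects of $\sD$.
By tameness,
\[
|EK_nB_x|\leq|K_n|+O(1).
\]
The left-hand sides are equal by Lemma \ref{lem:commute}.
Letting $n\to\infty$ gives $|EB_x|\leq1$, and $EB_x\neq0$ because $E$ is invertible.
The last assertion follows from Proposition \ref{prop:descent}.
\end{proof}

\begin{lem}\label{lem:one}
Suppose that for some $x\in J$, the pair $(B_y,B_x)$ is bounded for all $y\in J$.
Then $J$ is tame.
\end{lem}

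\begin{proof}
Consider the objects $X\in\sD$ such that $(Y,X)$ is bounded for all $Y\in\sD$.
They form a thick subcategory that contains $B_x$ and is stable under right multiplication.
It is stable under left multiplication by $T_s$, because $YK_nT_sX\simeq(YT_s)K_nX$ by Lemma \ref{lem:commute}.
As $B_s$ is the cone of a map $R\tw{1}\to T_s$, it is stable under left multiplication by $B_s$ too.
So it contains $B_z$ for all $z\in J$.
\end{proof}

\subsection{}

We now translate boundedness into commutative algebra.
Killing the maps $B_x\to B_y(k)$ with $k>0$ defines a functor from $\sS/\cI'$ to graded vector spaces, which sends an object to the sum of its multiplicity spaces.
The size of a complex is the dimension of the total cohomology of its image.
For bimodules $Y,X$, let $N(Y,X)$ be the image of $YX$.
Multiplication by $R$ between the two factors makes it a graded $C$-module, and
\[
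|YK_nX|=\dim \mathrm{H}^\ast(K_n\otimes_CN(Y,X)).
\]
In degrees above $-n$, this cohomology consists of the groups $\mathrm{Tor}^C_i(\bR,N(Y,X))$.
In degree $-n$, its dimension is bounded independently of $n$.
Therefore:
\begin{equation}\label{eq:pd}
\text{$|YK_nX|$ is bounded}\iff\text{$N(Y,X)$ has finite projective dimension over $C$.}
\end{equation}

\begin{lem}\label{lem:pairs}
Let $x,y\in J$.
The pair $(B_y,B_x)$ is bounded in each of these cases:
\begin{enumerate}
\item[(a)] There is some $s\in S$ with $ys<y$ and $sx<x$.
\item[(b)] In $\sD$, we have $B_yB_x\simeq B_z(1)\oplus B_z(-1)$ for some $z\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be a two-dimensional graded $C$-module on which some linear form acts nontrivially.
It is cyclic, and is killed by the linear forms that vanish on some line in $V$.
Since $f$ is nonzero on this line, a basis of these forms is a regular sequence on $C$, with two-dimensional quotient.
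So $N$ is a shift of this quotient, and has finite projective dimension.

In case (b), this applies to $N(B_y,B_x)$, by the relative hard Lefschetz theorem \cite{ew2}: multiplication between the factors by a regular dominant weight satisfies hard Lefschetz on each multiplicity space of $B_yB_x$.

It also applies to $N(B_s,B_s)$, computed in $\sS$, which is a shift of $R/R^s_+R$.
So $|B_sK_nB_s|$ is bounded.
In case (a), a shift of $B_yK_nB_x$ is a summand of $B_y(B_sK_nB_s)B_x$.
\end{proof}

\section{Rank Three}\label{sec:ex}

\subsection{}

In this section, we prove Theorem \ref{thm:rank3}.
By Theorem \ref{thm:split} and Proposition \ref{prop:tame}, it is enough to show that every cell $J\subseteq\cN$ is tame.
By Lemmas \ref{lem:one} and \ref{lem:pairs}(a), a sufficient condition is:
\begin{equation}\label{eq:descents}
\text{the left descent set of some $x\in J$ meets the right descent set of every $y\in J$.}
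\end{equation}

Suppose that $W$ has rank at most $2$, or is reducible of rank $3$.
Then any cell in $\cN$ is a product of cells of the factors $W_i$, at least one of which consists of the longest element of its factor.
So \eqref{eq:descents} holds.

It remains to treat $A_3$ and $B_3$.
Write $S=\{s,t,u\}$, where $m_{su}=2$ and $m_{tu}=3$ and $m_{st}\in\{3,4\}$.
Recall that multiplication by $w_0$ permutes the cells and replaces descent sets with their complements.
Thus every descent set in $w_0J_1$ has two elements, so \eqref{eq:descents} holds for $w_0J_1$.
It also holds for $\{w_0\}$.
Let $J$ be the cell of $su$, so that $\ba(J)=2$.

\subsection{The Group $A_3$}

The cells are $\{e\},J_1,J,w_0J_1,\{w_0\}$, of orders $1,9,4,9,1$.
The right cell of $su$ is $\{su,sut\}$.

We apply Lemma \ref{lem:one} to $J$ with $x=su$.
Since every left cell in $J$ meets the right cell of $su$, we only need to test $y$ in that right cell.
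For $y=su$, we use Lemma \ref{lem:pairs}(a).
For $y=sut$, we compute
\begin{equation}\label{eq:sut}
B_{sut}B_{su}\simeq B_s(B_uB_tB_u)B_s\simeq B_sB_{utu}B_s\oplus B_{su}(1)\oplus B_{su}(-1).
\end{equation}
The summands of $B_sB_{utu}B_s$ lie in cells with $\ba\geq3$, so they vanish in $\sD$.
Thus Lemma \ref{lem:pairs}(b) applies, and $J$ is tame.

\subsection{The Group $B_3$}

The cells are $\{e\},J_1,J,w_0J,w_0J_1,\{w_0\}$, of orders $1,14,9,9,14,1$.
The right cell of $su$ is $\{su,sut,suts\}$.
Lemma \ref{lem:pairs}(a) covers $y=su$ and $y=suts$, and \eqref{eq:sut} still holds.
So $J$ is tame as before.

Right descent sets are constant on left cells, so those occurring in $J$ are $\{s,u\}$, $\{t\}$, $\{s\}$.
Those occurring in $w_0J$ are therefore $\{t\}$, $\{s,u\}$, $\{t,u\}$.
The last one meets all three.
As $w_0J$ is stable under inversion, it satisfies \eqref{eq:descents}.
This completes the proof of Theorem \ref{thm:rank3}.

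\section{Symmetric Groups}\label{sec:sym}

\subsection{}

We first need a vanishing statement, valid for any $W$.
Its proof is the usual localization of Soergel bimodules at a point of $V$, which goes back to \cite{soergel90}.

\begin{lem}\label{lem:vanish}
Let $\eta\in V$ and $I\subseteq S$.
Suppose that every point of $W\eta$ has a nontrivial stabilizer in $W_I$.
If multiplication by $p\in R$ on $R$ factors through $M'B_{w_I}M$ for some $M,M'\in\sS$, then $p(\eta)=0$.
\end{lem}

\begin{proof}
We forget gradings and complete at the maximal ideal of $R^W$ defined by $\eta$.
This is a monoidal functor, and it sends $R$ to the product of the complete local rings $\hat R_\zeta$ for $\zeta\in W\eta$.
Let $\eta_0$ be the dominant point of the orbit, $W_0$ its stabilizer, and $Q=\hat R_{\eta_0}$.
For each $\zeta$, we identify $\hat R_\zeta$ with $Q$ using the shortest $w$ such that $\zeta=w\eta_0$.
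Each Soergel bimodule becomes a matrix of $Q$-bimodules, with rows and columns indexed by $W\eta$.

Consider row $\zeta=w\eta_0$ of the matrix of $B_s$.
If $s\zeta\neq\zeta$, then $sw$ is the shortest element for $s\zeta$, so the nonzero entries are copies of $Q$ in columns $\zeta$ and $s\zeta$.
If $s\zeta=\zeta$, then $t=w^{-1}sw$ is a simple reflection of $W_0$ by Deodhar's lemma, and the only nonzero entry is $Q\otimes_{Q^t}Q$, on the diagonal.

Call a $Q$-bimodule \emph{negligible} if it is a summand of a sum of nonempty products of these bimodules $Q\otimes_{Q^t}Q$.
After translation by $\eta_0$, such a product is the completion at the origin of a Bott--Samelson bimodule for $W_0$, which has no shift of $R$ as a summand.
Hence no automorphism of $Q$ factors through a negligible bimodule.
It is thus enough to show that all entries of the matrix of $B=B_{w_I}$ are negligible, for then the same holds for $M'BM$.

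For $s\in I$, we have $B_sB\simeq B\oplus B$.
If $s\zeta=\zeta$, this shows that row $\zeta$ of $B$ is negligible.
If $s\zeta\neq\zeta$, it shows that row $s\zeta$ is a summand of two copies of row $\zeta$.
Finally, each $W_I$-orbit in $W\eta$ contains a point that is dominant for $W_I$.
By hypothesis, that point is fixed by some $s\in I$.
\end{proof}

\subsection{}

Now let $W=S_n$, so that the order on cells is the dominance order.
Theorem \ref{thm:strict} follows from Proposition \ref{prop:tame} and the result below.

\begin{prop}
If $\lambda$ has two equal parts, then $J_\lambda$ is tame.
\end{prop}

\begin{proof}
Regard $V$ as the space of functions on the boxes of $\lambda$ with sum zero, the boxes being numbered down successive columns.
Let $W_I$ be the subgroup that preserves each column, so that $w_I\in J_\lambda$.
Let $A=R^{W_I}$ and $B=B_{w_I}$, a shift of $R\otimes_AR$.
Every $B_y$ with $y\in J_\lambda$ is a summand of some $M'BM$.
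So by Lemma \ref{lem:one} and \eqref{eq:pd}, it suffices to show that $N=N(BM,B)$ has finite projective dimension over $C$ for all $M\in\sS$.

Up to a shift, $BMB=R\otimes_AM\otimes_AR$, and the action on $N$ comes from right multiplication on $M$.
As an $A$-bimodule, $M$ is a singular Soergel bimodule.
Write $M=F\oplus M_1$, where $F$ is a sum of shifts of $A$, and $M_1$ has no such summand.
By \cite[Thm.\ 1]{williamson}, each indecomposable singular Soergel $A$-bimodule $P$ other than a shift of $A$ satisfies $R\otimes_AP\otimes_AR\simeq B_z$ up to a shift, where $z\neq w_I$ is longest in its double coset for $W_I$.
Such an element $z$ lies strictly below $J_\lambda$.
For otherwise, it would share both its left cell and its right cell with $w_I$, which is impossible in type $A$.

Let $\mathfrak{j}\subseteq A$ be the ideal of endomorphisms of $A$ that factor through sums of these bimodules $P$.
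Modulo maps that factor through such sums, $\Hom^\bullet(A,M)$ is the free $A/\mathfrak{j}$-module $F/\mathfrak{j}F$.
Right multiplication on $M$ extends its $A$-action to an $R$-action.
Up to a shift, $N$ is the quotient $R$-module $F/A_+F$.

Let $U\subseteq V$ be the subspace of functions constant along rows.
We claim that $\mathfrak{j}$ vanishes on $U$.
Let $\eta\in U$ be generic, so that its stabilizer is the row group of $\lambda$.
If $\mu$ is strictly dominated by $\lambda$, then the column group of $\mu$ meets every conjugate of this row group nontrivially.
Hence, by Lemma \ref{lem:vanish}, any endomorphism of $R$ that factors through cells strictly below $J_\lambda$ vanishes at $\eta$.
There is a composition $R\to B\to R$ equal, up to shifts, to multiplication by the product $\delta$ of the positive roots of $W_I$.
For $p\in\mathfrak{j}$, we deduce that $p\delta$ vanishes at $\eta$.
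As $\delta(\eta)\neq0$, the claim follows.

Choose two rows of equal length.
Let $\xi\in U$ equal $1$ on the first, $-1$ on the second, and $0$ elsewhere.
The element of $W_I$ that swaps these rows sends $\xi$ to $-\xi$.
So restriction to the line $\bR\xi$ maps $A/\mathfrak{j}$ onto the ring of even polynomials, which is $\bR[f]$.
Let
\[
\tilde N=(F/\mathfrak{j}F)\otimes_{A/\mathfrak{j}}\bR[f].
\]
This is a finitely generated $R$-module, free over $\bR[f]$, and $\tilde N/f\tilde N$ is a shift of $N$.
Since $f$ is injective on $\tilde N$, a finite free resolution of $\tilde N$ over $R$ reduces to a finite free resolution of $\tilde N/f\tilde N$ over $C$.
\end{proof}

\begin{rem}
By \eqref{eq:pd}, a cell $J$ is not tame if some $B_z$ occurs exactly once in some $B_yB_x$ with $x,y,z\in J$.
This happens for the subregular cell of $S_3$, as it must, since braids are not monomial there.
It also happens for $J_{(3,2)}\subseteq S_5$, and for the product of the subregular cells in $S_3\times S_3$.
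We do not know whether these two cells can be leading cells.
Along with type $H_3$, they are among the first cases of Conjecture \ref{conj:main} left open here.
\end{rem}

\end{document}
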